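\documentclass{amsart}

\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\field}{\mathbb{F}}
\newcommand{\gl}[2]{\mathrm{GL}_{#1}(\field_{#2})}
\newcommand{\syp}[2]{\mathrm{Sp}_{#1}(\field_{#2})}
\newcommand{\orth}[2]{\mathrm{O}_{#1}(\field_{#2})}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}

\title[Orthogonal invariants by square roots]{Invariants of the odd-dimensional orthogonal groups in characteristic two, by square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Campbell, Shank and Wehlau which presents the invariants of $\orth{2m+1}{q}$, for $q$ even, as an explicit complete intersection. The square of an orthogonal invariant is a polynomial in the quadratic form and the symplectic invariants, and a family of derivations allows us to extract the square root. The argument yields the same generators, relations and module basis, and it includes the case $q=2$.
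\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The finite classical groups, acting on their natural modules, are basic test cases for modular invariant theory. Dickson \cite{dickson} showed that the invariants of the general linear group form a polynomial ring. Carlisle and Kropholler found the invariants of the symplectic groups, see \cite[\S 8.3]{benson}, and Chu and Jow \cite{chu-jow} those of the unitary groups. Kropholler, Mohseni Rajaei and Segal \cite{kms} treated the orthogonal groups over $\field_2$. Campbell, Shank and Wehlau treated the orthogonal groups of plus type in odd characteristic \cite{csw-plus} and then the groups $\orth{2m+1}{q}$ for $q=2^s>2$ \cite{csw}.

This paper gives a simpler proof of the last of these results, \cite[Theorem 8.3]{csw}. It says that the ring of invariants is generated by the quadratic form $\xi_0$, the symplectic invariants $\xi_1,\ldots,\xi_{2m-1}$, and invariants $e_i$ of degree $q^{2m-i}(q^i-1)/2$. It also gives explicit relations which make the ring a complete intersection, and a monomial basis over a system of parameters.

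The proof in \cite{csw}, the only one we know of, starts from the Carlisle--Kropholler theorem. It constructs the $e_i$ and their relations by following individual monomials through the Dickson invariants and the Steenrod operations. It then determines the variety of $\xi_1,\ldots,\xi_m$, identifies the field of fractions, and proves that the candidate ring has unique factorisation.

We start from the same theorem and need none of these steps. Our argument rests on two observations. First, a single differentiation shows that the Dickson invariant $d_i$ differs from a square, namely $e_i^2$, by a polynomial in $\xi_0,\ldots,\xi_{2m-1}$. It follows that the square of any orthogonal invariant $f$ is a polynomial in the $\xi_i$ and the $e_i^2$. Second, the square-free monomials in $\xi_0,\ldots,\xi_{2m-1}$ are linearly independent over the squares. So the terms with an odd exponent can be discarded, and $f$ is a polynomial in the $\xi_i$ and the $e_i$. The relations are square roots of symplectic relations, and a rank count shows that there are no others. The proof works for $q=2$ as well, which gives the uniform treatment suggested in \cite[Remark 8.6]{csw}.

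The generators, the form of the relations and the final rank count are taken from \cite{csw}. The idea of obtaining particular orthogonal invariants and relations as square roots of symplectic ones is also used there, and square roots of the symplectic relations already occur for $q=2$ in \cite[\S 6]{kms}. Our derivations are the Milnor primitives, whose effect on the Dickson invariants is well known, see \cite{wilkerson} and \cite{sum}. The independence statement is a case of the differential criterion for $p$-independence \cite[\S 26]{matsumura}. Our contribution is to use these tools to construct the $e_i$ and to pass directly from generators for the symplectic invariants to generators for the orthogonal invariants.

Section~\ref{sec:prelim} fixes notation and records a counting lemma. Section~\ref{sec:dickson} introduces the Dickson invariants and the derivations, and Section~\ref{sec:symp} states the Carlisle--Kropholler theorem. In Section~\ref{sec:orth} we construct the $e_i$ and prove generation. In Section~\ref{sec:rel} we derive the relations and prove the main theorem (Theorem~\ref{main}). Section~\ref{sec:steenrod} checks that our generators and relations are exactly those of \cite{csw}. For completeness, Appendix~\ref{app} proves the symplectic result that we quote.

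\section{Preliminaries}\label{sec:prelim}

Throughout, $q=2^s\geq 2$ and $m\geq 1$. Put
$$S=S_m:=\field_q[x_1,\ldots,x_m,y_1,\ldots,y_m],\qquad
\xi_0:=z^2+x_1y_1+\cdots+x_my_m\in S[z],$$
and let $G:=\orth{2m+1}{q}$ be the group of invertible linear substitutions fixing $\xi_0$. The group $G$ preserves $S$, restriction to $S$ is an isomorphism from $G$ onto $\syp{2m}{q}$, and
$$|G|=q^{m^2}\prod_{i=1}^m(q^{2i}-1),$$
see \cite[Theorem 11.9 and Chapter 8]{taylor}. Squaring is an injective ring endomorphism of $S[z]$, and its image consists of the polynomials in which every exponent is even. In particular, square roots are unique, and a square root of an invariant is invariant.

For $i\geq 0$, let $w_i$ be the column vector with entries
$x_1^{q^i},\ldots,x_m^{q^i},y_1^{q^i},\ldots,y_m^{q^i}$. Pairing these vectors with the standard symplectic form gives
$$b_{ij}:=\langle w_i,w_j\rangle=\sum_{k=1}^m\bigl(x_k^{q^i}y_k^{q^j}+y_k^{q^i}x_k^{q^j}\bigr).$$
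A linear substitution over $\field_q$ acts on every $w_i$ by the same matrix, so the $b_{ij}$ are symplectic invariants. For $j>0$ put $\xi_j:=b_{0j}$. Then
$$b_{ii}=0\qquad\text{and}\qquad b_{ij}=b_{ji}=\xi_{j-i}^{q^i}\quad\text{for }i<j.$$
We write $I:=\{1,\ldots,2m-1\}$ and $R:=\field_q[\xi_1,\ldots,\xi_{2m-1}]$.

For a set $X$ of indices with $|X|$ even, let $[X]$ be the Pfaffian of $(b_{ij})_{i,j\in X}$. Thus $[X]$ is the sum, over the partitions of $X$ into pairs $\{i,j\}$, of the products of the corresponding $b_{ij}$, and $[\emptyset]=1$. It is homogeneous of degree $\sum_{i\in X}q^i$, and $[X]^2=\det(b_{ij})_{i,j\in X}$. Adding $1$ to every index raises $[X]$ to the power $q$. Hence, for $X\subseteq I$, the Pfaffian $[X]$ is the square of an element of $R$. For $|X|$ odd we have the expansion
\begin{equation}\label{pf}
\sum_{j\in X}b_{ij}\,[X\setminus\{j\}]=
\begin{cases}[X\cup\{i\}]&\text{if }i\notin X,\\ 0&\text{if }i\in X.\end{cases}
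\end{equation}
The first case sorts the partitions by the partner of $i$. In the second case, each product $b_{ij}b_{ik}[X\setminus\{i,j,k\}]$ occurs twice.

\begin{lemma}\label{count}
Let $\Gamma\leq\gl{n}{q}$ act on the polynomial ring $\field_q[V]$ in $n$ variables. Let $T$ be a graded algebra generated by homogeneous elements $\theta_1,\ldots,\theta_n,\eta_1,\ldots,\eta_r$ of positive degree. Suppose that there are positive integers $n_i$ with
$$\eta_i^{n_i}\in J_i:=(\theta_1,\ldots,\theta_n,\eta_{i+1},\ldots,\eta_r)T
\qquad\text{and}\qquad \prod_{j=1}^n\deg\theta_j=|\Gamma|\prod_{i=1}^r n_i.$$
Let $\rho:T\to\field_q[V]^\Gamma$ be a graded homomorphism such that $\field_q[V]^\Gamma$ is finite over $\rho(T)$ and has the same field of fractions. Then $\rho$ is injective, the $\rho(\theta_j)$ form a homogeneous system of parameters, and the monomial factors of $\prod_i\eta_i^{n_i-1}$ form a basis of $T$ over $\field_q[\theta_1,\ldots,\theta_n]$.
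\end{lemma}

\begin{proof}
We have $T/J_0=\field_q$ and $J_{i-1}=J_i+\eta_iT$. Since $\eta_i^{n_i}\in J_i$, multiplying a spanning set of $T/J_{i-1}$ by $1,\eta_i,\ldots,\eta_i^{n_i-1}$ gives a spanning set of $T/J_i$. So the $\prod_i n_i$ monomials in the statement span $T/J_r$, and by the graded Nakayama lemma they span $T$ over $\field_q[\theta_1,\ldots,\theta_n]$. Hence $\field_q[V]$ is finite over the algebra generated by the $\rho(\theta_j)$, which are therefore a system of parameters. If $L$ is the field they generate, then $[\field_q(V):L]=\prod_j\deg\theta_j$, so $[\field_q(V)^\Gamma:L]=\prod_i n_i$. The images of our monomials span $\field_q(V)^\Gamma$ over $L$, so they are linearly independent over $L$. This gives both freeness and injectivity.
\end{proof}

\section{Dickson Invariants}\label{sec:dickson}

We recall the standard facts, for which see \cite[\S 8.1]{benson} or \cite{wilkerson}. As $\ell$ runs over the linear forms in $S$, including zero,
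$$\prod_\ell(t+\ell)=\sum_{j=0}^{2m}c_jt^{q^j},\qquad c_{2m}=1,\qquad \deg c_j=q^{2m}-q^j.$$
The Dickson invariants are $d_i:=c_{2m-i}$, and $S^{\gl{2m}{q}}=\field_q[d_1,\ldots,d_{2m}]$. The determinant $u:=\det(w_0,\ldots,w_{2m-1})$ is a product of non-zero linear forms, one from each proportionality class, and $c_0=u^{q-1}$. Since each variable is a root of the polynomial above,
\begin{equation}\label{dickson}
\sum_{j=0}^{2m}c_jw_j=0.
\end{equation}
If $|X|=2m$, then $\det(w_j: j\in X)=[X]$, because both sides have square $\det(b_{ij})_{i,j\in X}$. Together with Cramer's rule, this gives
\begin{equation}\label{cramer}
u=[\{0\}\cup I]\in R\qquad\text{and}\qquad uc_j=[\{0,\ldots,2m\}\setminus\{j\}].
\end{equation}
Thus $\field_q(\xi_1,\ldots,\xi_{2m})$ contains the Dickson invariants, so $\xi_1,\ldots,\xi_{2m}$ are algebraically independent. Note also that $\xi_0$ is transcendental over $S$.

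For $0\leq i<2m$, define a derivation of $S[z]$ by
$$D_i:=\sum_{k=1}^m\Bigl(x_k^{q^i}\frac{\partial}{\partial x_k}+y_k^{q^i}\frac{\partial}{\partial y_k}\Bigr).$$
Every derivation kills squares. So $D_iw_0=w_i$, while $D_iw_j=0$ for $j>0$.

\begin{lemma}\label{deriv}
Let $0\leq i,j<2m$. Then $D_i\xi_j=b_{ij}$. Furthermore, $D_ic_i=u^{q-1}$, and $D_ic_j=0$ for $j\neq i$.
\end{lemma}

\begin{proof}
For $j>0$ we have $D_i\langle w_0,w_j\rangle=\langle w_i,w_j\rangle$, and $D_i\xi_0=b_{i0}$ by inspection. Applying $D_i$ to Equation~\ref{dickson} gives $\sum_{j<2m}(D_ic_j)w_j=c_0w_i$. Since $u\neq0$, we may compare coefficients of $w_0,\ldots,w_{2m-1}$.
\end{proof}

For $X\subseteq\{0\}\cup I$, write $\xi_X:=\prod_{i\in X}\xi_i$.

\begin{lemma}\label{squares}
(a) If $f\in S[z^2]$ and $D_if=0$ for $0\leq i<2m$, then $f$ is a square in $S[z]$.\\
(b) If $f^2=\sum_Xa_X^2\,\xi_X$ with $f$ and all the $a_X$ in $S[z]$, then $f=a_\emptyset$.
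\end{lemma}

\begin{proof}
(a) The matrix expressing the $D_i$ in terms of the $\partial/\partial x_k$ and $\partial/\partial y_k$ has determinant $u\neq 0$. So all the partial derivatives of $f$ vanish, and every exponent in $f$ is even.

(b) The matrix $(D_i\xi_j)=(b_{ij})_{0\leq i,j<2m}$ has determinant $u^2\neq0$. Hence suitable linear combinations $\partial_0,\ldots,\partial_{2m-1}$ of the $D_i$, over the field of fractions, satisfy $\partial_i\xi_i=1$ and $\partial_i\xi_j=0$ for $j\neq i$. Suppose that $a_X\neq0$ for some non-empty $X$, and choose such an $X$ maximal. Applying $\prod_{i\in X}\partial_i$ to the equation gives $0=a_X^2$, a contradiction. Therefore $f^2=a_\emptyset^2$.
\end{proof}

\section{Symplectic Invariants}\label{sec:symp}

Pairing Equation~\ref{dickson} with $w_i$ gives the familiar symplectic relations
\begin{equation}\label{sp1}
\sum_{j\in I}b_{ij}c_j=\xi_{2m-i}^{q^i}+\xi_iu^{q-1}\qquad(i\in I).
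\end{equation}
We use the following part of the theorem of Carlisle and Kropholler, see \cite[Proposition 8.3.7 and Theorem 8.3.11]{benson} or Appendix~\ref{app}.

\begin{theorem}\label{ck}
(a) There are homogeneous polynomials $P_{k,l}$ in $\xi_1,\ldots,\xi_{2l-1}$, for $1\leq k\leq l$, which do not depend on $m$ and satisfy
\begin{equation}\label{sp2}
d_{2m-i}=P_{m-i,m}+\sum_{j=1}^iP_{m-i,m-j}^{q^j}\,d_j\qquad(0\leq i<m).
\end{equation}
(b) $S^{\syp{2m}{q}}=R[d_1,\ldots,d_m]$.
\end{theorem}

\section{Orthogonal Invariants}\label{sec:orth}

For $j,k,l\in I$, put $p_j:=[I\setminus\{j\}]$ and $p_{jkl}:=[I\setminus\{j,k,l\}]$, with the convention that $p_{jkl}=0$ unless $j,k,l$ are distinct. All of these are squares of elements of $R$. Define
$$h_j:=\xi_0p_j+\sum_{k,l\in I,\ k<l}\xi_k\xi_l\,p_{jkl}\ \in\ R+\xi_0R.$$
Then $h_j$ is homogeneous of degree $\deg u+1-q^j$, so $u^{q-2}h_j$ has the same degree as $c_j$.

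\begin{lemma}\label{root}
For $j\in I$, the invariant $c_j+u^{q-2}h_j$ is a square in $S[z]$.
\end{lemma}

\begin{proof}
Let $X:=(\{0\}\cup I)\setminus\{j\}$ and $0\leq i<2m$. By Lemma~\ref{deriv},
$$D_ih_j=b_{i0}p_j+\sum_{k\in I\setminus\{j\}}b_{ik}\sum_{l\in I}\xi_lp_{jkl}
=\sum_{k\in X}b_{ik}\,[X\setminus\{k\}],$$
where the inner sum is evaluated using $\xi_l=b_{0l}$ and Equation~\ref{pf}. By Equation~\ref{pf} again, $D_ih_j$ is $u$ if $i=j$ and is zero otherwise. Since $u^{q-2}$ is a square, Lemma~\ref{deriv} shows that $D_i(u^{q-2}h_j)=D_ic_j$. Now apply Lemma~\ref{squares}(a).
\end{proof}

\begin{definition}
For $i\in I$, let $e_i\in S[z]^G$ be the invariant of degree $q^{2m-i}(q^i-1)/2$ determined by
\begin{equation}\label{edef}
e_i^2=d_i+u^{q-2}h_{2m-i}.
\end{equation}
\end{definition}

\begin{theorem}\label{gen}
$S[z]^G=R[\xi_0,e_1,\ldots,e_m]$.
\end{theorem}

\begin{proof}
Let $f\in S[z]^G$. Then $f^2\in S[z^2]=S[\xi_0]$. Since $\xi_0$ is invariant and transcendental over $S$, the coefficients of $f^2$ as a polynomial in $\xi_0$ lie in $S^{\syp{2m}{q}}$. By Theorem~\ref{ck}(b) and Equation~\ref{edef},
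$$f^2\in R[\xi_0,d_1,\ldots,d_m]=\field_q[\xi_0,\ldots,\xi_{2m-1},e_1^2,\ldots,e_m^2].$$
Grouping terms by the parities of the exponents of the $\xi_i$, we can write $f^2=\sum_Xa_X^2\,\xi_X$ with $a_X\in R[\xi_0,e_1,\ldots,e_m]$. Lemma~\ref{squares}(b) gives $f=a_\emptyset$.
\end{proof}

\section{Relations}\label{sec:rel}

\begin{lemma}\label{rels}
For $0<i<m$,
\begin{equation}\label{rel1}
\xi_{2m-i}^{q^i/2}=\sum_{j=1}^{2m-1-i}\xi_{2m-i-j}^{q^i/2}\,e_j
+\sum_{k=1}^{i-1}\xi_k^{q^{i-k}/2}\,e_{2m-i+k}+\xi_i\,p_i^{1/2}u^{q/2-1},
\end{equation}
and there is a homogeneous element $P_{2m-i}\in R$ such that
\begin{equation}\label{rel2}
e_{2m-i}=\sum_{j=1}^iP_{m-i,m-j}^{q^j/2}\,e_j+P_{2m-i}.
\end{equation}
\end{lemma}

\begin{proof}
By Equation~\ref{pf}, we have $\sum_{l\in I}\xi_lp_l=u$ and $\sum_{j\in I}b_{ij}p_j=0$. For $k\neq l$, it also shows that $\sum_{j\in I}b_{ij}p_{jkl}$ is $p_l$ if $i=k$, is $p_k$ if $i=l$, and is zero otherwise. Therefore
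$$\sum_{j\in I}b_{ij}h_j=\xi_i\sum_{l\in I\setminus\{i\}}\xi_lp_l=\xi_iu+\xi_i^2p_i.$$
Multiplying by $u^{q-2}$ and adding Equation~\ref{sp1} gives
$$\sum_{j\in I}b_{ij}\,e_{2m-j}^2=\xi_{2m-i}^{q^i}+\xi_i^2p_iu^{q-2}.$$
Equation~\ref{rel1} is the square root of this identity, with the terms $j>i$ and $j<i$ written separately.

Now use Equation~\ref{rel2} to define $P_{2m-i}\in S[z]$. By Equations~\ref{sp2} and \ref{edef},
$$P_{2m-i}^2=P_{m-i,m}+u^{q-2}\Bigl(h_i+\sum_{j=1}^iP_{m-i,m-j}^{q^j}\,h_{2m-j}\Bigr)\in R+\xi_0R.$$
So $P_{2m-i}^2=\sum_Xa_X^2\,\xi_X$ with every $a_X\in R$, and Lemma~\ref{squares}(b) gives $P_{2m-i}\in R$.
\end{proof}

Let $\HH:=\{\xi_0,\ldots,\xi_m,e_1,\ldots,e_m\}$.

\begin{theorem}\label{main}
Let $q=2^s\geq2$ and $G=\orth{2m+1}{q}$.\\
(a) $S[z]^G$ is generated by $\xi_0,\ldots,\xi_{2m-1},e_1,\ldots,e_{2m-1}$.\\
(b) Equations~\ref{rel1} and \ref{rel2}, for $0<i<m$, generate the ideal of relations among these generators, and $S[z]^G$ is a complete intersection.\\
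(c) $\HH$ is a homogeneous system of parameters, and the monomial factors of $\prod_{i=1}^{m-1}\xi_{2m-i}^{(q^i/2)-1}$ form a basis of $S[z]^G$ as an $\field_q[\HH]$-module.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{gen}. Let $T$ be the graded algebra defined by $4m-1$ generators, named as in (a), and the $2m-2$ relations in (b). By (a) and Lemma~\ref{rels}, there is a graded surjection $\rho:T\to S[z]^G$.

Equation~\ref{rel2} eliminates $e_{m+1},\ldots,e_{2m-1}$, so $T$ is generated by $\HH$ and the elements $\eta_i:=\xi_{2m-i}$ for $0<i<m$. Equation~\ref{rel1} shows that $\eta_i^{q^i/2}\in(\xi_1,\ldots,\xi_{2m-i-1})T$. The product of the degrees of the elements of $\HH$ is
$$2\prod_{i=1}^m(q^i+1)\,\frac{q^{2m-i}(q^i-1)}{2}=|G|\prod_{i=1}^{m-1}\frac{q^i}{2}.$$
So Lemma~\ref{count} applies with $n_i=q^i/2$. It proves (c) and shows that $\rho$ is an isomorphism. Since $S[z]^G$ has dimension $2m+1=(4m-1)-(2m-2)$, the relations form a regular sequence. This proves (b).
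\end{proof}

\begin{remark}
For $q>2$, the relations left after eliminating $e_{m+1},\ldots,e_{2m-1}$ have no linear terms. Hence $\{\xi_0,\ldots,\xi_{2m-1},e_1,\ldots,e_m\}$ is a minimal generating set. For $q=2$ and $m>1$, Equation~\ref{rel1} with $i=1$ also eliminates $\xi_{2m-1}$, in agreement with \cite[Theorem 6.1]{kms}.
\end{remark}

\begin{example}
For $m=2$ we have $p_3=\xi_1^q$, $p_2=\xi_2^q$ and $p_1=\xi_1^{q^2}$. Thus
$$e_1^2=d_1+u^{q-2}(\xi_0\xi_1^q+\xi_1\xi_2),\qquad
e_2^2=d_2+u^{q-2}(\xi_0\xi_2^q+\xi_1\xi_3).$$
The invariants of $\orth{5}{q}$ are generated by $\xi_0,\ldots,\xi_3,e_1,e_2$, subject to the single relation
$$\xi_3^{q/2}=\xi_2^{q/2}e_1+\xi_1^{q/2}e_2+\xi_1^{q^2/2+1}u^{q/2-1}.$$
\end{example}

\section{Steenrod Operations}\label{sec:steenrod}

In \cite{csw}, where $q>2$, the invariants $e_2,\ldots,e_{2m-1}$ are defined by applying Steenrod operations to $e_1$. We check here that this gives the same elements as Equation~\ref{edef}. Let $\PP(t):S[z]\to S[z,t]$ be the algebra map sending each linear form $v$ to $v+tv^q$, and let $\PP^k(f)$ be the coefficient of $t^k$ in $\PP(t)(f)$.

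\begin{lemma}\label{steenrod}
If $q>2$, then $e_{i+1}=\PP^{q^{2m-1-i}/2}(e_i)$ for $0<i<2m-1$.
\end{lemma}

\begin{proof}
Put $j:=2m-i$, so that $1<j<2m$. The map $\PP(t)$ sends $w_a$ to $w_a+t^{q^a}w_{a+1}$. By its definition, $h_j$ is the value at the vectors $w_a$, $a\in I\setminus\{j\}$, of a symmetric multilinear function. This function does not depend on $j$, and its coefficients are quadratic forms in $S[z]$. Expanding $\PP(t)(h_j)$ by multilinearity gives powers of $t$ with exponents $\varepsilon_0+\sum_{a>0}\varepsilon_aq^a$, where $0\leq\varepsilon_0\leq2<q$ comes from the coefficients and $\varepsilon_a\in\{0,1\}$. Base $q$ expansions are unique, so $\PP^{q^{j-1}}$ simply replaces the argument $w_{j-1}$ by $w_j$. Thus $\PP^{q^{j-1}}(h_j)=h_{j-1}$. The same reasoning, applied to the determinant $uc_j$, gives $\PP^{q^{j-1}}(uc_j)=uc_{j-1}$.

Column operations show that $\PP(t)(u)\equiv u$ modulo $t^{q^{2m-1}}$, so $\PP^{q^{j-1}}$ commutes with multiplication by $u$. Hence $\PP^{q^{j-1}}(e_i^2)=e_{i+1}^2$. The lemma follows because $\PP^{2k}(f^2)=\PP^k(f)^2$.
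\end{proof}

Since $\xi_{i+1}=\PP^{q^i}(\xi_i)$, we also recover \cite[Corollary 8.5]{csw}.

\begin{cor}
For $q>2$, the smallest subalgebra containing $\xi_0$ and $e_1$ and closed under the Steenrod operations is $S[z]^G$.
\end{cor}

\begin{remark}
In the notation of \cite{csw}, $u_m=u$ and $u_{m-1}=[\{0,\ldots,2m-3\}]$. The elements $\overline{u_{m-1}d_k}$ are obtained there by applying $\PP^{q^{2m-3}},\PP^{q^{2m-4}},\ldots$ in turn to $u_{m-1}$. By the replacement rule above, $\overline{u_{m-1}d_k}=[\{0,\ldots,2m-2\}\setminus\{2m-2-k\}]$. Therefore
$$p_{2m-1}=u_{m-1}^q,\qquad p_1=u_{m-1}^{q^2},\qquad p_i=\overline{u_{m-1}d_{2m-1-i}}^{\,q}\quad(i<2m-1).$$
The element $\delta_{kl}$ of \cite[Definition 5.1]{csw} is the sum of the products of $m-2$ distinct $b_{ij}$ having the degree of $p_{2m-1,k,l}$. Comparing base $q$ digit sums shows that these products are exactly the terms of that Pfaffian. So the definition of $e_1$ in \cite{csw} reads $e_1^2=d_1+u^{q-2}h_{2m-1}$, and by Lemma~\ref{steenrod} all the $e_i$ agree with ours. As $P_{m-1,m-1}=u_{m-1}^{q-1}$, Equations~\ref{rel1} and \ref{rel2} are the relations of \cite[Theorem 8.3(b)]{csw}, where the case $i=1$ is displayed separately.
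\end{remark}

\appendix

\section{The Carlisle--Kropholler Theorem}\label{app}

We prove Theorem~\ref{ck} using only Sections~\ref{sec:prelim} and \ref{sec:dickson} and Equation~\ref{sp1}. The outline is the usual one (compare \cite[\S 8.3]{benson} and \cite{kms}), and we claim no novelty for it. Since $\syp{2m}{q}$ is transitive on the non-zero linear forms, a symplectic invariant is either divisible by $u$ or coprime to $u$ in $S$.

\begin{proof}[Proof of Theorem~\ref{ck}(a)]
We use induction on $m$. For $i=0$ take $P_{m,m}:=u^{q-1}$. Let $0<i<m$. Multiply the case $i-1$ of Equation~\ref{sp2} for $S_{m-1}$ by the determinant $u$ of $S_{m-1}$. By Equation~\ref{cramer}, the result is an identity between Pfaffians. Since $\xi_1,\ldots,\xi_{2m-2}$ are algebraically independent in $S_{m-1}$, it holds in $S_m$ as well. Its $q^{\rm th}$ power is
$$p_i=\sum_{j=1}^iP_{m-i,m-j}^{q^j}\,p_{2m-j}.$$
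Equation~\ref{cramer} also gives $uc_k\in\xi_{2m}p_k+R$ for $k\in I$. So if we use Equation~\ref{sp2} to define $P_{m-i,m}\in S$, then $uP_{m-i,m}\in R$.

It remains to show that $uS\cap R=uR$. The map $R\to S_{m-1}$ given by $x_m=y_m=0$ has image of dimension $2m-2$. So its kernel is a prime of height one in the polynomial ring $R$, say $\pi R$. This kernel contains $uS\cap R$, because $x_m$ divides $u$. In particular, $\pi$ is a non-constant invariant dividing $u$, and so it is a scalar multiple of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ck}(b)]
By (a), the algebra $C:=R[d_1,\ldots,d_m]$ contains all the Dickson invariants. Hence $S$ is finite over $C$, and by Galois theory the field of fractions of $C$ is the fixed field of the subgroup of $\gl{2m}{q}$ fixing $C$. An element of this subgroup preserves $\langle w_i,w_j\rangle$ for $0\leq i,j<2m$. These vectors are linearly independent, so the subgroup is $\syp{2m}{q}$. It therefore suffices to show that $C$ is integrally closed. For $m=1$ it is a polynomial ring, so let $m>1$.

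By Equation~\ref{sp1}, $\xi_{2m-i}^{q^i}\in(\xi_1,\ldots,\xi_{2m-i-1})C$ for $0<i<m$. The degrees of $\xi_1,\ldots,\xi_m,d_1,\ldots,d_m$ have product $|G|\prod_{i=1}^{m-1}q^i$. So Lemma~\ref{count}, with $T=C$ and $n_i=q^i$, shows that $C$ is Cohen-Macaulay.

Put $p:=p_{2m-1}$. Setting $x_m=y_m=0$ sends $p$ to the $q^{\rm th}$ power of the determinant $u$ of $S_{m-1}$, which is non-zero. So $u$ and $p$ are coprime in $S$, and $C/(u,p)C$ has dimension $2m-2$. Thus $u,p$ is a regular sequence in $C$, and
$$C=C[u^{-1}]\cap C[p^{-1}].$$
Pairing Equation~\ref{dickson} with $w_0$ shows that $\xi_{2m}\in C$, so Equation~\ref{cramer} gives $C[u^{-1}]=R[\xi_{2m}][u^{-1}]$. Equation~\ref{sp1}, for $1\leq i\leq 2m-2$, is a linear system for $c_1,\ldots,c_{2m-2}$ over $R[d_1]$ with determinant $p^2$, so $C[p^{-1}]=R[d_1][p^{-1}]$. The algebras $R[\xi_{2m}]$ and $R[d_1]$ have $2m$ generators and transcendence degree $2m$, so they are polynomial rings. Hence both localisations of $C$ are integrally closed, and so is $C$.
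\end{proof}

\end{document}
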